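# One Price per Job: A Short Analysis of Proportional Fairness on Support-Submodular Polytopes

Claude

*Autonomous unpublished manuscript*

## Abstract

Jäger, Lindermayr, and Zondervan (2026) showed that Proportional Fairness (PF) is as good on support-submodular polytopes as Round-Robin is on a single machine. It is $2$-competitive for weighted completion time with uniform release dates and $(2+\varepsilon)$-speed $O(1/\varepsilon)$-competitive for weighted flow time. They also characterized these polytopes by the concavity of the optimal weighted completion time.

We give a short, self-contained proof of all three results, with the same constants. The known proofs of the flow-time bound use either a potential function or prices that are updated at every arrival and completion. We show that one fixed price per job, chosen in a single greedy pass, suffices. Any two schedules then collect the same total revenue, and this identity is all we need to compare them. The same pricing lemma gives the completion-time bounds and concavity. The converse of the characterization follows by induction and a lexicographic comparison of prices.

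## 1 Introduction

A nonclairvoyant scheduler must share resources among jobs without knowing how long they will run. The Polytope Scheduling Problem (PSP) of Im, Kulkarni, and Munagala [IKM18] models many such settings at once. Each job $j\in J=[n]$ has a weight $w_j$, a release date $r_j$, and an unknown processing requirement $p_j$. At every time, the scheduler picks the processing rates from a downward-closed polytope $\mathcal P$. Proportional Fairness picks the rates $y$ that maximize $\sum_j w_j\log y_j$ over the active jobs.

On a single machine, PF is weighted Round-Robin. Its ratio of $2$ for completion time cannot be beaten without clairvoyance [MPT94], and it needs speed $2$ to be competitive for flow time [Edm00]. Jäger, Lindermayr, and Zondervan [JLZ26a] matched both constants on a class of polytopes that includes unrelated machines and polymatroids. Their flow-time bound has two known proofs.

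- **By a potential function [JLZ26a].** One first shows that the optimal weighted completion time is concave and evaluates it on the vector of lags between PF and another schedule. This potential is shown to be absolutely continuous, and its derivative is bounded through supergradients obtained from optimal schedules.
- **By monotone prices [JLZ26b].** One maintains three invariants on time-dependent prices, with an arrival rule and a repair step after every completion. Payments are capped, and a separate theorem bounds the resulting profit by the optimum. The ratio obtained is twice as large.

For completion time, in contrast, prices that are constant over time are enough. This suggests the following question.

> *Can flow time also be analyzed with a single price vector?*

### 1.1 Our Results

We show that it can. For $U\subseteq J$ and *prices* $\alpha\in\mathbb R^n_{\ge0}$, let
$$
\mathcal P_U:=\{y\in\mathcal P\mid y_j=0\ \forall j\notin U\},\qquad H_\alpha(U):=\max_{y\in\mathcal P_U}\langle\alpha,y\rangle .
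$$

**Definition 1.1 ([JLZ26a]).** The polytope $\mathcal P$ is *support submodular* if $H_\alpha$ is a submodular set function for every $\alpha\in\mathbb R^n_{\ge0}$.

Let $\mathrm{OPT}(p)$ be the optimal weighted completion time for processing requirements $p$ when all release dates are $0$. We prove the following theorems of [JLZ26a], numbered as they are there. The last one includes the explicit constant of [JLZ26a, Section 6].

**Theorem 1.2 (Characterization).** *A rate polytope is support submodular if and only if $p\mapsto\mathrm{OPT}(p)$ is concave on $\mathbb R^n_{\ge0}$ for all weights $w\in\mathbb R^n_{>0}$.*

**Theorem 1.3 (Completion time).** *On support-submodular polytopes, PF is $2$-competitive for weighted completion time if all release dates are $0$, and $3$-competitive for arbitrary release dates.*

**Theorem 1.4 (Flow time).** *On support-submodular polytopes, PF with speed $\kappa>2$ is $\frac{\kappa}{\kappa-2}$-competitive for weighted flow time. Thus its ratio at speed $2+\varepsilon$ is at most $1+2/\varepsilon$.*

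Our contribution lies in the proofs.

- **Flow time.** Theorem 1.4 follows from two short lemmas about one price vector. There are no lags, potentials, price updates, or payment caps, and the constant is that of [JLZ26a].
- **Completion time.** Theorem 1.3 follows from the same two lemmas, without passing through concavity.
- **Characterization.** The converse direction in [JLZ26a] proves the existence of optimal schedules by linear programming, forces their completion order by an exchange argument, and constructs a schedule with many phases. We avoid these three steps by applying the forward direction to fewer jobs.

### 1.2 Further Related Work

**Prices.** Several of our ingredients come from the two papers above. From [JLZ26a] we take prices that are tight along a completion order, and the greedy schedule of Lemma 5.2. Our proof of concavity is essentially theirs. In the converse, we keep their choice of generic prices and weights and their way of splitting the processing vector.

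The paper [JLZ26b] works with covering prices, takes unions of tight sets, and shows that PF earns half of the active weight at such prices. Our Lemma 4.2 extends this last bound, and a related bound in [JLZ26a, Section 5.3], to prices that cover only part of the active weight. Fixed prices also appear in [JLZ26b, Appendix A], where they describe optimal schedules. What is new here is the fixed price vector for flow time, together with its bound in Lemma 4.1(ii).

**Earlier tools.** The first-order condition of PF was used for PSP in [IKM18]. The factor $2$ for completion time was reduced to superadditivity of the optimum in [JLM26]. Ranking jobs by release date is familiar from the potential function of Edmonds and Pruhs [EP12]. Uncrossing, the greedy inequality (7), and the rank formula (3) are standard in polymatroid theory [Edm70].

### 1.3 Paper Organization

Section 2 explains the idea and Section 3 fixes notation. Section 4 proves the two lemmas. Section 5 proves Theorems 1.3 and 1.2. Section 6 proves Theorem 1.4 and can be read directly after Section 4.

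## 2 Technical Overview

Suppose that job $j$ pays $\alpha_j$ per unit of processing. Then every schedule earns $\langle\alpha,p\rangle$ in total. We look for prices at which a comparison schedule earns slowly and PF earns quickly.

### 2.1 Warm-up: A Single Machine

Run Round-Robin at speed $\kappa>2$, with active sets $A(t)$ and weighted flow time $F$. Mark the corresponding quantities of a unit-speed schedule with a star, and let $C_j^*$ be its completion times. Assuming $p_j>0$, set
$$
\alpha_j:=\min_{r_j\le t<C_j^*}w(A(t)).
$$
The starred schedule earns at rate at most $w(A(t))$, so $\langle\alpha,p\rangle\le F$.

Call the jobs in $L(t):=A(t)\setminus A^*(t)$ *overdue*. Let $U\subseteq L(t)$, and let $j$ be the job of $U$ released last. All of $U$ is active in Round-Robin throughout $[r_j,C_j^*)$, so $\alpha_j\ge w(U)$. Applying this to the prefixes of $L(t)$ in release order gives $\sum_{j\in L(t)}w_j\alpha_j\ge w(L(t))^2/2$. Round-Robin therefore earns at rate at least
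$$
\kappa\,\frac{w(L(t))^2}{2w(A(t))}\ \ge\ \kappa\Bigl(\frac{w(A(t))}2-w(A^*(t))\Bigr).
$$
Hence $\kappa(F/2-F^*)\le F$, that is, $F\le\frac{2\kappa}{\kappa-2}F^*$.

### 2.2 Support-Submodular Polytopes

In general, we go through the jobs in release order. Each job gets the least price that ensures $H_\alpha(U)\ge w(U)$ for all sets $U$ of simultaneously overdue jobs priced so far. A positive price $\alpha_j$ is then caused by a set for which equality holds. As above, this set is active in PF throughout $[r_j,C_j^*)$. Submodularity lets us take the union of these sets, which bounds the revenue of the starred schedule.

We express the revenue bounds for both schedules through one quantity, the *covered weight* of $A(t)$. This saves the factor $2$ lost in the warm-up. For completion time, we run the same greedy pass over all sets, in order of nonincreasing $C_j^*$.

## 3 Preliminaries

### 3.1 Polytope Scheduling

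We have $w_j>0$ and $p_j,r_j\ge0$, and we write $w(U):=\sum_{j\in U}w_j$. The *rate polytope* $\mathcal P\subseteq\mathbb R^n_{\ge0}$ is downward closed, and every job has a positive rate at some point of $\mathcal P$.

A *schedule with speed $\kappa$* is a measurable map $y\colon[0,\infty)\to\mathcal P$. The completion time $C_j$ is the first $t\ge r_j$ with $\kappa\int_{r_j}^t y_j(s)\,ds=p_j$. We only consider schedules that complete all jobs, and the speed is $1$ unless stated otherwise. The *active* jobs are $A(t):=\{j\mid r_j\le t<C_j\}$. By downward closure, we may assume $y(t)\in\mathcal P_{A(t)}$.

The weighted completion time is $\sum_jw_jC_j$, and the weighted flow time is $\sum_jw_j(C_j-r_j)=\int_0^\infty w(A(t))\,dt$. Optimal values are infima over unit-speed schedules. Since job $j$ receives exactly $p_j$ units of processing, all prices $\alpha$ satisfy
$$
\langle\alpha,p\rangle=\kappa\int_0^\infty\langle\alpha,y(t)\rangle\,dt\le\kappa\int_0^\infty H_\alpha(A(t))\,dt. \tag{1}
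$$

The value $H_\alpha(U)$ is nondecreasing in $U$ and does not change when jobs of price $0$ are removed from $U$. It depends only on the prices of the jobs in $U$, and it is continuous, nondecreasing, and unbounded in each of them.

### 3.2 Proportional Fairness

For $A\subseteq J$, let $y^A$ maximize $\sum_{j\in A}w_j\log y_j$ over $\mathcal P_A$. At time $t$, PF uses the rates $y^{A(t)}$. They are positive on $A(t)$, so PF completes all jobs. The derivative of the objective at $y^A$ towards any $z\in\mathcal P_A$ is nonpositive, which gives
$$
\sum_{j\in A}w_j\frac{z_j}{y^A_j}\le w(A)\qquad\text{for all }z\in\mathcal P_A. \tag{2}
$$

## 4 Prices for Support-Submodular PSP

We say that $\alpha$ *covers* a set $U$ if $H_\alpha(U)\ge w(U)$, and that $U$ is *tight* if equality holds. The *covered weight* of a set $B\subseteq J$ is
$$
\rho_\alpha(B):=\min_{X\subseteq J}\bigl\{H_\alpha(X)+w(B\setminus X)\bigr\}. \tag{3}
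$$
The choices $X=\emptyset$ and $X=B$ show that $\rho_\alpha(B)\le w(B)$ and $\rho_\alpha(B)\le H_\alpha(B)$.

**Lemma 4.1 (Greedy prices).** *Let $\mathcal P$ be support submodular. Fix an order of the jobs and a family $\mathcal F\subseteq2^J$ that is closed under taking subsets. Then there are prices $\alpha$ such that, for every $B\subseteq J$,*

1. *(i) $\rho_\alpha(B)\ge w(U)$ for every $U\in\mathcal F$ with $U\subseteq B$, and*
2. *(ii) $\rho_\alpha(B)\ge H_\alpha(Y)$ for every $Y\subseteq J$ such that all sets of $\mathcal F$ whose last job lies in $Y$ are contained in $B$.*

*Proof.* Go through the jobs in order. Give job $j$ the least price $\alpha_j\ge0$ at which all sets of $\mathcal F$ with last job $j$ are covered. These finitely many conditions involve no later prices, so $\alpha_j$ is well defined, and in the end all of $\mathcal F$ is covered. If $\alpha_j>0$, then by minimality and continuity some $T_j\in\mathcal F$ with last job $j$ is tight.

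Fix $X\subseteq J$. For (i), the set $U\cap X$ belongs to $\mathcal F$, so
$$
w(U)\le H_\alpha(U\cap X)+w(U\setminus X)\le H_\alpha(X)+w(B\setminus X).
$$

For (ii), let $T\in\mathcal F$ be tight and let $Z\subseteq J$. Since $H_\alpha$ is submodular and $Z\cap T\in\mathcal F$ is covered,
$$
H_\alpha(Z\cup T)-H_\alpha(Z)\le H_\alpha(T)-H_\alpha(Z\cap T)\le w(T\setminus Z).
$$
Start with $Z=X$ and add, one after another, the sets $T_j$ for $j\in Y$ with $\alpha_j>0$. They all lie in $B$, so the final set satisfies $H_\alpha(Z)\le H_\alpha(X)+w(B\setminus X)$. It contains every job of $Y$ with a positive price, so $H_\alpha(Y)\le H_\alpha(Z)$. ∎

The second lemma holds for every rate polytope.

**Lemma 4.2 (Revenue of PF).** *For all prices $\alpha$, all $A\subseteq J$, and all $\theta\ge0$,*
$$
\langle\alpha,y^A\rangle\ge\theta\,\rho_\alpha(A)-\frac{\theta^2}{2}\,w(A).
$$

*Proof.* For $s\ge0$, let $X_s:=\{j\in A\mid\alpha_j\le s\,w_j/y^A_j\}$. By (2), we have $H_\alpha(X_s)\le s\,w(A)$. Hence (3) gives $w(A\setminus X_s)\ge\rho_\alpha(A)-s\,w(A)$. A job $j\in A$ lies outside $X_s$ exactly when $s<\alpha_jy^A_j/w_j$, so
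$$
\langle\alpha,y^A\rangle=\int_0^\infty w(A\setminus X_s)\,ds\ge\int_0^\theta\bigl(\rho_\alpha(A)-s\,w(A)\bigr)\,ds. \qquad ∎
$$

## 5 Weighted Completion Time for Support-Submodular PSP

### 5.1 Proof of Theorem 1.3

**Corollary 5.1.** *Let $\mathcal P$ be support submodular. For every order $\pi$ of the jobs, there are prices $\alpha^\pi$, independent of $p$ and $r$, such that*

1. *(a) $w(B)=\rho_{\alpha^\pi}(B)\le H_{\alpha^\pi}(B)$ for all $B\subseteq J$, and*
2. *(b) $\langle\alpha^\pi,p\rangle\le\sum_jw_jC_j^*$ for every schedule whose completion times $C_j^*$ are nonincreasing along $\pi$.*

*Proof.* Apply Lemma 4.1 to $\pi$ and $\mathcal F=2^J$. Part (i) with $U=B$ gives (a). For (b), the set $B(t):=\{j\mid C_j^*>t\}$ is a prefix of $\pi$ that contains the active set $A^*(t)$. So part (ii) gives $H_{\alpha^\pi}(A^*(t))\le w(B(t))$. Now use (1) and $\int_0^\infty w(B(t))\,dt=\sum_jw_jC_j^*$. ∎

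*Proof of Theorem 1.3.* Take any schedule, order the jobs by nonincreasing completion times $C_j^*$, and let $\alpha$ be the prices of Corollary 5.1. By (a) and Lemma 4.2 with $\theta=1$, we have $\langle\alpha,y^A\rangle\ge w(A)/2$ for every $A$. By (1) and (b), the PF schedule therefore satisfies
$$
\sum_jw_j(C_j-r_j)=\int_0^\infty w(A(t))\,dt\le2\int_0^\infty\langle\alpha,y^{A(t)}\rangle\,dt=2\langle\alpha,p\rangle\le2\sum_jw_jC_j^*.
$$
This is the ratio $2$ when all $r_j=0$. In general, adding $\sum_jw_jr_j\le\sum_jw_jC_j^*$ gives the ratio $3$. ∎

### 5.2 Support Submodularity Implies Concavity

In the rest of this section, all release dates are $0$. Let $\operatorname{supp}(p):=\{j\mid p_j>0\}$. If $y\in\mathcal P$, $t\ge0$, and $ty\le p$, we can use the rates $y$ for $t$ time units and then schedule what remains. Thus
$$
\mathrm{OPT}(p)\le t\,w(\operatorname{supp}(p))+\mathrm{OPT}(p-ty). \tag{4}
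$$

**Lemma 5.2.** *On any rate polytope, if $\alpha$ covers every subset of $\operatorname{supp}(p)$, then $\mathrm{OPT}(p)\le\langle\alpha,p\rangle$.*

*Proof.* We use induction on the size of $U:=\operatorname{supp}(p)$. The case $U=\emptyset$ is trivial. Otherwise, choose $y\in\mathcal P_U$ with $\langle\alpha,y\rangle\ge w(U)>0$, and the largest $t$ with $ty\le p$. Then $p-ty$ has smaller support, so (4) gives $\mathrm{OPT}(p)\le t\,w(U)+\langle\alpha,p-ty\rangle\le\langle\alpha,p\rangle$. ∎

*Proof of Theorem 1.2, forward direction.* Every $\alpha^\pi$ covers all sets by Corollary 5.1(a), so $\mathrm{OPT}(p)\le\langle\alpha^\pi,p\rangle$. By Corollary 5.1(b), every schedule costs at least $\langle\alpha^\pi,p\rangle$ for some $\pi$. Hence
$$
\mathrm{OPT}(p)=\min_\pi\,\langle\alpha^\pi,p\rangle, \tag{5}
$$
which is concave in $p$. ∎

### 5.3 Concavity for All Weights Implies Support Submodularity

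*Proof of Theorem 1.2, converse direction.* We use induction on $n$, the case $n\le1$ being trivial. Concavity persists when $p$ is restricted to vectors supported on a set $U$. So by induction, $\mathcal P_U$ is support submodular for every $U\subsetneq J$.

Write $S+i$ for $S\cup\{i\}$. A set function $f$ is submodular if and only if $f(S+i)+f(S+j)\ge f(S+i+j)+f(S)$ for all $S$ and all distinct $i,j\notin S$ [Sch03, Theorem 44.1]. If $\mathcal P$ is not support submodular, there are therefore prices $\alpha$ and distinct jobs $i,j$ such that, with $S:=J\setminus\{i,j\}$,
$$
\delta:=H_\alpha(J)+H_\alpha(S)-H_\alpha(S+i)-H_\alpha(S+j)>0 .
$$

**The instance.** After a small perturbation, we may assume that $\alpha$ is positive and takes distinct values on the vertices of $\mathcal P$. For $U\neq\emptyset$, the maximizer of $\langle\alpha,\cdot\rangle$ on the face $\mathcal P_U$ is then unique and nonzero. Deleting a job in its support strictly decreases $H_\alpha(U)$. By repeated deletion, we can number the jobs so that $S=[m]$ and the weights
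$$
w_k:=H_\alpha([k])-H_\alpha([k-1])\quad(k\in[m]),\qquad w_\ell:=H_\alpha(S+\ell)-H_\alpha(S)+\delta/3\quad(\ell\in\{i,j\})
$$
are all positive. They satisfy
$$
H_\alpha([k])=w([k])\quad(0\le k\le m),\qquad H_\alpha(S+\ell)<w(S+\ell),\qquad H_\alpha(J)>w(J). \tag{6}
$$
Let $y\in\mathcal P$ attain $H_\alpha(J)$. For a large $\lambda$ and $\ell\in\{i,j\}$, let $p^{(\ell)}$ have the entries $\lambda^m,\dots,\lambda,y_\ell$ on the jobs $1,\dots,m,\ell$, and $0$ on the remaining job.

**Each $p^{(\ell)}$ is expensive.** Let $\beta$ be prices that cover all subsets of $S+\ell$. We claim that $\beta$ is lexicographically at least $\alpha$ in the order $1,\dots,m,\ell$. Otherwise, they first differ at a job $k$ with $\beta_k<\alpha_k$. Let $T$ be the prefix ending with $k$, and let $z\in\mathcal P_T$. By (6),

- if $z_k>0$, then $\langle\beta,z\rangle<\langle\alpha,z\rangle\le w(T)$;
- if $z_k=0$, then $\langle\beta,z\rangle=\langle\alpha,z\rangle\le w(T\setminus\{k\})<w(T)$.

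So $\beta$ does not cover $T$, a contradiction.

By the claim, $\langle\beta,p^{(\ell)}\rangle\ge\langle\alpha,p^{(\ell)}\rangle$ for all sufficiently large $\lambda$. Formula (5) for the polytope $\mathcal P_{S+\ell}$ expresses $\mathrm{OPT}(p^{(\ell)})$ as a minimum over finitely many such $\beta$, which do not depend on $\lambda$. Hence $\mathrm{OPT}(p^{(\ell)})\ge\langle\alpha,p^{(\ell)}\rangle$ for large $\lambda$.

**Their sum is cheap.** Since $H_\alpha$ is submodular on the subsets of $S$, every $U\subseteq S$ is covered:
$$
H_\alpha(U)=\sum_{k\in U}\bigl(H_\alpha(U\cap[k])-H_\alpha(U\cap[k-1])\bigr)\ge\sum_{k\in U}w_k. \tag{7}
$$
Let $p:=p^{(i)}+p^{(j)}$. For large $\lambda$, the vector $p-y$ is nonnegative and supported on $S$. By (4) with $t=1$, Lemma 5.2, and $w(J)<\langle\alpha,y\rangle$,
$$
\mathrm{OPT}(p)\le w(J)+\langle\alpha,p-y\rangle<\langle\alpha,p\rangle\le\mathrm{OPT}(p^{(i)})+\mathrm{OPT}(p^{(j)}).
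$$
But rescaling time shows that $\mathrm{OPT}(p)=2\,\mathrm{OPT}(p/2)$, which by concavity is at least $\mathrm{OPT}(p^{(i)})+\mathrm{OPT}(p^{(j)})$. This contradiction completes the proof. ∎

## 6 Weighted Flow Time for Support-Submodular PSP

*Proof of Theorem 1.4.* Let $A(t)$, $C_j$, and $F$ be the active sets, completion times, and weighted flow time of PF with speed $\kappa$. Let $A^*(t)$, $C_j^*$, and $F^*$ be those of an arbitrary unit-speed schedule. The overdue jobs at time $s$ are
$$
L(s):=A(s)\setminus A^*(s)=\{j\mid C_j^*\le s<C_j\}.
$$
Order the jobs by nondecreasing release date, let $\mathcal F$ consist of all subsets of the sets $L(s)$ for $s\ge0$, and take the prices $\alpha$ from Lemma 4.1. At every time $t$, we have
$$
\rho_\alpha(A(t))\ge w(A(t))-w(A^*(t))\qquad\text{and}\qquad\rho_\alpha(A(t))\ge H_\alpha(A^*(t)). \tag{8}
$$
The first inequality follows from Lemma 4.1(i) with $U=L(t)$. The second is Lemma 4.1(ii) with $Y=A^*(t)$. To check its hypothesis, let $U\subseteq L(s)$ have last job $j\in A^*(t)$. Then every $k\in U$ satisfies
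$$
r_k\le r_j\le t<C_j^*\le s<C_k,
$$
so $U\subseteq A(t)$.

Let $R:=\int_0^\infty\rho_\alpha(A(t))\,dt$, which is at most $F$ and hence finite. Integrating (8) and applying (1) to the unit-speed schedule gives $R\ge F-F^*$ and $R\ge\langle\alpha,p\rangle$. Applying (1) to PF, and Lemma 4.2 with $\theta=2/\kappa$, gives
$$
R\ge\langle\alpha,p\rangle=\kappa\int_0^\infty\langle\alpha,y^{A(t)}\rangle\,dt\ge2R-\frac2\kappa F .
$$
Thus $F-F^*\le R\le\frac2\kappa F$, that is, $F\le\frac{\kappa}{\kappa-2}F^*$. ∎

## 7 Conclusion

Both guarantees of PF come from one greedy pricing pass. Only the order of the jobs and the family of sets to be covered differ between the two objectives. The proofs of Theorems 1.3 and 1.4 never use that $\mathcal P$ has finitely many vertices. They apply as written to compact, convex, downward-closed rate sets that are support submodular.

Our prices depend on the comparison schedule. Unlike the online prices of [JLZ26b], they therefore serve only the analysis and cannot drive an algorithm. We have not revisited the results of [JLZ26a] on polytopes that are not support submodular.
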